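\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\A{\mathcal{A}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Virtual Roots and Integral Continuous Functions:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonzalez--Vega, Lombardi and Mah\'e proved that the continuous functions on $\R^n$ which are integral over the polynomials are exactly those obtained from virtual roots by sums, Inf and Sup. Their proof rests on the Finiteness Theorem, on separating families and on the \L ojasiewicz inequality. We give a short proof which needs no result of semialgebraic geometry. Its basic estimate is that a monic polynomial in one variable cannot be small on a long interval.
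\end{abstract}

\section*{Introduction}

The Pierce--Birkhoff problem asks whether a continuous piecewise polynomial function on $\R^n$ is Inf--Sup definable (ISD), that is, obtained from polynomials by finitely many minima and maxima. The answer is yes for $n\le 2$ \cite{Ma}, and Lai, Lim and Ren have recently given a counterexample in higher dimension \cite{LLR}.

A related statement holds in every dimension. In \cite{GLM}, Gonzalez--Vega, Lombardi and Mah\'e attach to a monic polynomial two families of ``virtual roots'', which include its real roots and depend continuously on its coefficients. When the coefficients are polynomials in $n$ variables, the resulting functions on $\R^n$ are called ``polyroots''. Their main result \cite[Theorem 6.4]{GLM} says that, for either family:

\smallskip\noindent
{\sl The closure of the polyroots under sum, Inf and Sup is the integral closure of $\R[X_1,\ldots,X_n]$ in the ring of continuous functions on $\R^n$.}

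\smallskip
Their argument starts from the fact that an integral continuous function $f$ is semialgebraic. The open sets on which $f$ is a given polyroot are described by the Finiteness Theorem, and the polynomials so obtained are completed into a separating family. The \L ojasiewicz inequality is then applied to each pair of open cells, and the results are assembled on a dense set. We know of no other proof; the recent account \cite[Theorem E.2.8]{LM} quotes the result from \cite{GLM}.

The proof below uses none of these tools, and it does not need to know that $f$ is semialgebraic. It has two steps:
\begin{itemize}
\item[1)] some power of any integral continuous function $g\ge0$ is bounded above by an ISD function with the same zeroes;
\item[2)] if $l_1,\ldots,l_m$ are the virtual roots of an equation of $f$, and $w_i$ is such a bound for $|f-l_i|^N$, then $f=\min_i\,(l_i+w_i^{1/N})$.
\end{itemize}
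The second step is immediate. The first is an induction on $n$ which borrows the sample points of cylindrical decomposition (see \cite[Chapter 2]{BCR}). We slice along the virtual roots of a single polynomial. Since these are defined and continuous on all of $\R^{n-1}$, the base never has to be partitioned, and the restriction of $g$ to a sample point is again an integral continuous function.

The virtual roots, and the idea of correcting a polyroot by a radical, are due to \cite{GLM}. We reprove the few properties we need. The sections are as follows.

\renewcommand\contentsname{\relax}
\vspace{-2.5em}
\tableofcontents

\bigskip
We work over $\R$. Remark \ref{rem:rcf} covers other real closed fields and subfields of coefficients.

\section{General tools}

\begin{notation}\label{nota}
We write $a^+=\max(a,0)$ and $a^-=\max(-a,0)$. Let $\A_n$ be the ring of continuous functions on $\R^n$ which are integral over $\R[X_1,\ldots,X_n]$. It is stable under $\min$ and $\max$ (multiply the two equations). By the usual bound for the roots of a monic polynomial, its elements are polynomially bounded.

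For polynomially bounded functions $u,v$ we write
$$u\preceq v\quad\hbox{if}\quad |u|^N\le p\,|v|\ \hbox{ for some integer $N\ge1$ and some polynomial $p$.}$$
We may take $p\ge1$ everywhere, and we may increase $N$ at the cost of changing $p$. So the relation is transitive, it holds on a union of two sets if it holds on each, and
$$u\preceq v,\ u'\preceq v\ \Rightarrow\ u+u'\preceq v,\qquad
u\preceq v,\ u\preceq v'\ \Rightarrow\ u\preceq\min(|v|,|v'|).$$
It is preserved when polynomially bounded functions are substituted for the variables.
\end{notation}

Our basic estimate is a weak form of a classical bound of Chebyshev.

\begin{lemma}\label{lem:cheb}
If $P\in\R[Y]$ is monic of degree $d\ge1$, every segment of length $L$ contains a point $t$ with $L^d\le(2d)^d\,|P(t)|$.
\end{lemma}

\begin{proof}
Assume $L>0$ and take $d+1$ points of the segment spaced $L/d$ apart. The open discs of radius $L/2d$ around them are disjoint, so one of them contains no complex root of $P$. Let $t$ be its centre.
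\end{proof}

The first item of the next lemma is a form of the H\"older continuity of roots (compare \cite[Appendix A]{Ost}).

\begin{lemma}\label{lem:int}
Let $g\in\A_n$.
\begin{enumerate}
\item We have $g(x)-g(y)\preceq\|x-y\|$ on $\R^n\times\R^n$.
\item There are polynomials $P\ne0$ and $p$ such that $|P|\le p\,|g|$ wherever $g\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q(x,g(x))=0$, with $Q(X,Y)$ monic of degree $d$ in $Y$.

On the segment $[x,y]$, the function $g$ takes every value between $g(x)$ and $g(y)$. So Lemma \ref{lem:cheb}, applied to $Q(x,Y)$, gives $z\in[x,y]$ with
$$|g(x)-g(y)|^d\le(2d)^d\,|Q(x,g(z))|=(2d)^d\,|Q(x,g(z))-Q(z,g(z))|.$$
As $z$ and $g(z)$ are polynomially bounded in $(x,y)$, the right side is at most $\|x-y\|$ times a polynomial in $(x,y)$. This proves item 1.

For item 2, write $Q=Y^k\,(P(X)+Y\,S(X,Y))$ with $P\ne0$. Wherever $g\ne0$ we have $P=-g\,S(x,g)$, and $S(x,g)$ is polynomially bounded.
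\end{proof}

\section{The two kinds of virtual roots}

We recall the two constructions of \cite{GLM} in a form which treats them together.

Let $P\in\R[Y]$ be monic of degree $d\ge1$. A \emph{piece} for $P$ is a closed interval $I=[a,b]$, possibly unbounded or reduced to a point, with a sign $\eps$ such that $\eps P$ is strictly increasing on $I$. The \emph{virtual root} of the piece is the point $\rho$ where $|P|$ is least on $I$. It is the root of $P$ in $I$ if there is one, and a finite endpoint otherwise. In both cases, for $t\in I$,
\begin{equation}\label{eq:sign}
t<\rho\ \Rightarrow\ \eps P(t)<0,\qquad\qquad t>\rho\ \Rightarrow\ \eps P(t)>0.
\end{equation}
The \emph{halves} of the piece are $[a,\rho]$ with the sign $-\eps$ and $[\rho,b]$ with the sign $\eps$. By \eqref{eq:sign}, the halves of a piece for $P'/d$ are pieces for $P$.

\begin{definition}\label{def:vr}
We attach to $P$ two lists of consecutive pieces covering $\R$. If $d=1$, both consist of $\R$ with the sign $+$. If $d>1$, we start from the corresponding list for $P'/d$ and cut each piece into its halves.
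\begin{itemize}
\item In the first construction we keep all these halves. Their $2^{d-1}$ virtual roots are \emph{Thom's virtual roots} of $P$.
\item In the second we join the right half of each piece to the left half of the next one. By induction the signs in the list alternate, so the joined halves have the same sign and the new list alternates again. Its virtual roots $\rho_{d,1}\le\cdots\le\rho_{d,d}$ are the \emph{$r$--th virtual roots} of $P$.
\end{itemize}
\end{definition}

These are Definitions 3.4 and 2.1 of \cite{GLM}. For a given position in a list, the sign does not depend on $P$, and each endpoint is either always infinite or a fixed virtual root function of a proper derivative of $P$ (made monic). Both constructions commute with translations of the variable.

\begin{lemma}\label{lem:vr}
For either kind of virtual roots, with $I=[a,b]$, $\eps$, $\rho$ as above:
\begin{enumerate}
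\item Every real root of $P$ is a virtual root, and every virtual root is a root of $PP'\cdots P^{(d-1)}$.
\item For every $t\in\R$,
\begin{align*}
\rho>t&\iff b>t\ \hbox{ and }\ (a>t\ \hbox{ or }\ \eps P(t)<0),\\
\rho<t&\iff a<t\ \hbox{ and }\ (b<t\ \hbox{ or }\ \eps P(t)>0).
\end{align*}
\item $\rho$ is a continuous function of the coefficients of $P$.
\item For every $t\in I$ we have $|t-\rho|^d\le(2d)^d\,|P(t)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 holds by induction, since the pieces cover $\R$ and $\rho$ is a root of $P$ or an endpoint. The first equivalence of item 2 is trivial unless $a\le t<b$. In that case it reads $\rho>t\Leftrightarrow\eps P(t)<0$, which follows from \eqref{eq:sign} and the continuity of $P$. The second one is symmetric. By item 2 and induction on $d$, the conditions $\rho>t$ and $\rho<t$ are open in $P$, which gives item 3. Finally, on the segment between $\rho$ and $t\in I$ the maximum of $|P|$ is taken at $t$, so Lemma \ref{lem:cheb} gives item 4.
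\end{proof}

For the $r$--th virtual roots, item 2 is a recursive form of the Budan--Fourier count of \cite{CLLR}.

\begin{definition}
A \emph{polyroot} of a given kind is a function $x\mapsto\rho(P(x,Y))$ on $\R^n$, where $P\in\R[X_1,\ldots,X_n,Y]$ is monic in $Y$ and $\rho$ is a virtual root function of that kind. By items 1 and 3 of Lemma \ref{lem:vr}, polyroots belong to $\A_n$.
\end{definition}

\begin{example}[{\cite[Example 4.3]{GLM}}]\label{ex:rad}
Let $q$ be a polynomial and $N\ge2$. In both lists the last piece for $Y^N-q(x)$ is $[0,+\infty)$. So $(q^+)^{1/N}$ is a polyroot of both kinds.
\end{example}

\section{Inf--Sup majorants}

In this section we carry out step 1), first for polyroots and then in general.

\begin{definition}
A polynomially bounded function $u\ge0$ is \emph{tame} if $u\preceq w$ for some ISD function $w\ge0$ which vanishes at every zero of $u$.
\end{definition}

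The sum and the minimum of two tame functions are tame: take respectively the maximum and the minimum of their ISD functions. Also, by transitivity, it is enough in the definition that $w$ be tame instead of ISD.

\begin{lemma}\label{lem:tame}
If $\rho$ is a polyroot, then $\rho^+$ and $\rho^-$ are tame.
\end{lemma}

\begin{proof}
We use induction on the degree $d$ in $Y$ of the polynomial $P$ defining $\rho$. For $d=1$, $\rho$ is a polynomial. For $d>1$, let $[a,b]$ and $\eps$ be the piece of $\rho$, let $c$ be the polynomial $-\eps P(X,0)$, and put
$$v=\min(b^+,\ a^++c^+),$$
omitting any term which comes from an infinite endpoint. Then $v$ is tame by induction, and it has the same zeroes as $\rho^+$ by Lemma \ref{lem:vr}(2). Since $\rho^+\le b^+$, it remains to see that $\rho^+\preceq a^++c^+$.

Where $\rho\le a^+$ we have $\rho^+=a^+$. Where $\rho>a^+$, the point $a^+$ lies in the piece, to the left of $\rho$. There, Lemma \ref{lem:vr}(4) and \eqref{eq:sign} give
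$$\Big(\frac{\rho-a^+}{2d}\Big)^d\le-\eps P(x,a^+)\le c+p\,a^+$$
for some polynomial $p$, because $a^+$ is polynomially bounded. Hence $\rho^+-a^+\preceq a^++c^+$ everywhere, as required. The case of $\rho^-$ is symmetric, with $v=\min(a^-,\,b^-+c^-)$.
\end{proof}

\begin{proposition}\label{prop:tame}
Every nonnegative $g\in\A_n$ is tame.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$, take $w=0$ or $w=1$. For $n\ge1$, write the points of $\R^n$ as $(x,t)$ with $t\in\R$, and take $P$ and $p$ as in Lemma \ref{lem:int}(2). We may assume that $P$ is not constant (multiply it by $t$ and enlarge $p$). After a linear change of coordinates and a scaling, $P$ is then monic in $t$, of degree $d\ge1$.

Let $r_1\le\cdots\le r_d$ be its $r$--th virtual roots, which belong to $\A_{n-1}$. We consider $2d+1$ intervals $[\alpha,\beta]$ depending on $x$, each with a sample point $s\in\A_{n-1}$:
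$$\begin{array}{c|cccc}
[\alpha,\beta]&[r_j,r_j]&[r_j,r_{j+1}]&(-\infty,r_1]&[r_d,+\infty)\\[2pt]\hline
s&r_j&(r_j+r_{j+1})/2&r_1-1&r_d+1
\end{array}$$
For fixed $x$, the polynomial $P(x,\cdot)$ has no root in the open interval $(\alpha,\beta)$. On that interval the open condition $g\ne0$ is thus equivalent to the closed condition $|P|\le p\,g$. By connectedness,
\begin{equation}\label{eq:dich}
\hbox{on $(\alpha,\beta)$, the function $g(x,\cdot)$ vanishes everywhere or nowhere.}
\end{equation}
For each of our intervals, let $\bar t$ be its point nearest to $t$, and put
$$u(x,t)=|t-\bar t\,|+g(x,s(x)).$$
The three facts below show that $g$ is tame, by comparison with the minimum of these $2d+1$ functions.

\smallskip\noindent
a) \emph{Each $u$ is tame.} The function $g(x,s(x))$ is continuous and integral over $\R[X_1,\ldots,X_{n-1}][s]$. So it lies in $\A_{n-1}$ and is tame by induction. The function $|t-\bar t\,|=(\alpha-t)^++(\beta-t)^-$ is tame by Lemma \ref{lem:tame}, since $r_j-t$ is a virtual root of $P(x,t+Y)$.

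\smallskip\noindent
b) \emph{At each zero $(x,t)$ of $g$, some $u$ vanishes.} If $t=r_j(x)$, take the interval $[r_j,r_j]$. Otherwise $t$ lies in some $(\alpha,\beta)$, and $g(x,s)=0$ by \eqref{eq:dich}.

\smallskip\noindent
c) \emph{For each $u$ we have $g\preceq u$.} On the set where $g(x,s)=0$ we also have $g(x,\bar t\,)=0$: this is trivial if $\alpha=\beta$, and follows from \eqref{eq:dich} and continuity otherwise. So on this set Lemma \ref{lem:int}(1) gives $g\preceq t-\bar t\preceq u$.

On the set where $g(x,s)\ne0$, let $\delta=\min_j|s-r_j|$. Then
$$\bar t-s\ \preceq\ \delta\ \preceq\ P(x,s)\ \preceq\ g(x,s).$$
The first relation holds because $|\bar t-s|\le\delta$ for a bounded interval and $\delta=1$ for an unbounded one. The second is Lemma \ref{lem:vr}(4) for a piece containing $s$, and the third is the choice of $P$. Hence $t-s\preceq u$. By Lemma \ref{lem:int}(1) we get $g(x,t)-g(x,s)\preceq u$, and so $g\preceq u$.
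\end{proof}

\section{Application to the integral closure}

The final step can be seen on a small example.

\begin{example}
The function $f(x)=x\sqrt{1+x^2}$ is a root of $Y^2-x^2(1+x^2)$, whose virtual roots are $l_1=-|f|$ and $l_2=|f|$. The ISD function $w=(2x(1+x^2)^2)^+$ is at least $(f-l_1)^2$ and vanishes where $f=l_1$. Hence $f=\min(l_1+\sqrt w,\ l_2)$.
\end{example}

\begin{theorem}[{\cite[Theorem 6.4]{GLM}}]\label{th:main}
For either kind of polyroots, $\A_n$ is the closure of the polyroots in $n$ variables under sum, Inf and Sup. More precisely, every $f\in\A_n$ is an Inf--Sup of sums of two polyroots.
\end{theorem}

\begin{proof}
The ring $\A_n$ contains the polyroots and is stable under $\min$ and $\max$, which gives one inclusion.

Conversely, let $f\in\A_n$, and let $l_1,\ldots,l_m$ be the polyroots of the chosen kind attached to a monic equation of $f$. By Proposition \ref{prop:tame}, there are an integer $N\ge2$ and ISD functions $w_i$ such that
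$$|f-l_i|^N\le w_i,\qquad\quad w_i=0\ \hbox{ wherever }\ f=l_i.$$
Here the factor $p\ge1$ has been absorbed in $w_i$, since multiplication by $p$ commutes with $\min$ and $\max$. Thus $l_i+w_i^{1/N}\ge f$ everywhere, with equality where $f=l_i$. At each point $f$ equals some $l_i$, by Lemma \ref{lem:vr}(1). Therefore
\begin{equation}\label{eq:main}
f=\min_{1\le i\le m}\big(l_i+w_i^{1/N}\big).
\end{equation}
The nondecreasing map $y\mapsto l_i(x)+(y^+)^{1/N}$ commutes with $\min$ and $\max$. So each term of \eqref{eq:main} is an Inf--Sup of functions $l_i+(q^+)^{1/N}$ with $q$ a polynomial, and Example \ref{ex:rad} ends the proof.
\end{proof}

\begin{remark}
The statement of Proposition \ref{prop:tame} also follows from the classical theory \cite[Chapter 2]{BCR}. The function $g$ is semialgebraic, the Finiteness Theorem makes its zero set that of an ISD function $w\ge0$, and the \L ojasiewicz inequality gives $g\preceq w$. So even for a reader who grants these tools, formula \eqref{eq:main} shortens the proof of \cite{GLM}: it removes the separating family, the pairs of cells and the density argument.
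\end{remark}

\begin{remark}\label{rem:rcf}
Over an arbitrary real closed field $\mathbf R$, one requires the functions of $\A_n$ to be semialgebraic, as in \cite{LM}. The proof is then unchanged. Apart from facts about polynomials, it used the completeness of $\R$ only for the intermediate value theorem in Lemma \ref{lem:int} and for the connectedness of an interval in \eqref{eq:dich}, and both hold over $\mathbf R$ for semialgebraic data.

One may also take all polynomials in the definitions of $\A_n$, $\preceq$, ISD functions and polyroots to have coefficients in a subfield $\mathbf K$ of $\mathbf R$, since the changes of coordinates can be chosen rational. So if $f$ has a monic equation over $\mathbf K$, its representation is defined over $\mathbf K$.
\end{remark}

\end{document}
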